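\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage{thmtools,thm-restate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\stG}{\underline{\Gamma}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\sEnd}{\underline{\mathrm{End}}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\op}{\mathrm{op}}
\newcommand{\md}{\text{-}\mathrm{mod}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{From Submodule Categories with Prescribed Exponents to Tame Algebras}
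\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider submodules of modules over a commutative uniserial ring, such as $\Z/p^n$, when the lengths of the cyclic summands of the ambient module are confined to a set $I$.
For every $I$ we decide whether the classification problem is finite, tame or wild.
In all non-wild cases the category becomes, modulo finitely many indecomposable objects, the module category of an explicit algebra over the residue field.
Birkhoff's problem for $p^6$-bounded groups is one of the tubular cases.
The sets $\{1,2,n-2,n-1,n\}$ form an infinite series of tame cases, of non-polynomial growth for $n\geq 7$.
The proof lifts cluster-tilting objects from the preprojective algebra to the stable Auslander algebra.
\end{abstract}

\section{Introduction}

Throughout, $\Lambda$ is a commutative uniserial ring of finite length $n$, its maximal ideal is $(\pi)$, and $k=\Lambda/(\pi)$.
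The main examples are $\Z/p^n$ and $k[x]/(x^n)$.
Modules are left modules of finite length, and we write $[i]\coloneqq\Lambda/(\pi^i)$.
If $\cX$ is an additive subcategory of $\mathcal A$, then $\mathcal A/\cX$ is the quotient by the morphisms factoring through $\cX$.
An additive functor is \emph{objective} if each morphism it kills factors through an object it kills.

The objects of the \emph{submodule category} $\cS(\Lambda)$ are the pairs $(U\subseteq V)$ of $\Lambda$-modules.
Let $I=\{i_1<\dots<i_r\}$ be a set of positive integers with $i_r=n$.
We denote by $\cS_I(\Lambda)$ the full subcategory of pairs for which $V$ is a direct sum of modules $[i]$ with $i\in I$.
We record $I$ by the composition
\[
c=(i_1,\,i_2-i_1,\,\dots,\,i_r-i_{r-1})
\]
of $n$, and put $\ell(c)\coloneqq\sum_{a<b}c_ac_b$.

Birkhoff \cite{Bi} asked for the subgroups of a finite abelian $p$-group up to automorphisms, and found a one-parameter family for $I=\{2,4,6\}$.
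Much of the later work concerns $I=\{1,\dots,n\}$.
This case is finite for $n\leq5$ by Richman and Walker \cite{RW}, and wild for $n\geq7$ by Ringel and Schmidmeier \cite{RS1}, who also solved the tame case $k[x]/(x^6)$ in \cite{RS2}.
Schmidmeier \cite{Sm} added a bound on the submodule.
Dependence on the ring was investigated in \cite{GKKP}, and recently Schlegel \cite{Sch} settled $\Z/p^6$ using formally verified machine computations.
In another direction, Ringel and Zhang \cite{RZ} and Eir\'iksson \cite{Ei} showed that submodule categories of representation-finite self-injective algebras become module categories of stable Auslander algebras once finitely many objects are factored out.
We use this approach to treat all sets $I$ over all rings $\Lambda$.

The answer involves two kinds of quivers besides forests.
The \emph{fan} $F(p_1,\dots,p_r)$, where $r\in\{2,3\}$ and $p_a\geq2$, consists of an arrow $\rho\colon t\to s$ and paths $\alpha_1,\dots,\alpha_r$ from $s$ to $t$.
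These \emph{arms} have lengths $p_a$ and meet only at their ends.
The quiver $C(m,e)$ is a chain of $m$ fans $F(2,2)$, the $i$-th having $s=z_{i-1}$ and $t=z_i$, together with a path of length $e$ starting at $z_m$.

For an arrow $\gamma$ on an arm $\alpha_a$, let $\gamma^\circ$ be the path formed by the other arrows of the cycle $\alpha_a\rho$.
For each quiver $Q$ as above, let $A(Q)$ be $kQ$ modulo all paths $\gamma^\circ$ and the sum $\alpha_1+\dots+\alpha_r$ of the arms of each fan.
For a forest, $A(Q)=kQ$.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
type & composition $c$, up to reversal & quiver $Q$\\ \hline
finite & $(m),\ (1,m)$ & empty\\
 & $(2,m),\ (1,1,m),\ (1,m,1)$ & $A_{m-1},\ A_m,\ (A_1)^m$\\
 & $(2,m,1),\ (1,1,m,1)$ & $A_{2m},\ A_{2m+1}$\\
 & $(2,1,2),\ (1,1,1,2),\ (1,1,1,1,1)$ & $D_4,\ D_5,\ D_6$\\
 & $(3,3)$ & $D_4$\\
 & $(1,2,3),\ (2,1,3),\ (3,4)$ & $E_6$\\
 & $(1,1,1,3)$ & $E_7$\\
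 & $(2,1,2,1),\ (2,1,4),\ (3,5)$ & $E_8$\\ \hline
domestic & $(2,2,2),\ (1,1,2,2),\ (1,1,2,1,1)$ & $\tilde D_6,\ \tilde D_7,\ \tilde D_8$\\
 & $(1,2,2,1),\ (2,1,1,2),\ (1,2,4)$ & $\tilde E_7$\\
 & $(1,1,1,1,2),\ (1,1,1,2,1),\ (1,1,1,4),\ (1,3,3)$ & $\tilde E_8$\\ \hline
tubular & $(1,1,1,1,1,1),\ (2,1,5),\ (3,6)$ & $F(2,3,6)$\\
 & $(3,1,3),\ (4,4)$ & $F(2,4,4)$\\ \hline
clannish & $(2,m,2),\ (1,1,m,2),\ (1,1,m,1,1)$, $m\geq3$ & $C(m,e)$, $e=0,1,2$
\end{tabular}
\caption{The non-wild cases. In the finite part, $m\geq1$.}
\label{tab}
\end{table}

\begin{restatable}{theorem}{classification}
\label{thm:class}
Suppose that $c$ occurs in Table \ref{tab}, with quiver $Q$.
Then $\cS_I(\Lambda)$ has an additive subcategory $\cX$ with exactly $|I|+n+\ell(c)$ indecomposable objects, up to isomorphism, such that
\[
\cS_I(\Lambda)/\cX\simeq A(Q)\md .
\]
\end{restatable}

In these cases the classification therefore depends on $\Lambda$ only through $k$.
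Nothing comparable is possible in the other cases.

\begin{restatable}{theorem}{wild}
\label{thm:wild}
Suppose that $c$ does not occur in Table \ref{tab}.
Then $\cS_I(\Lambda)$, modulo finitely many indecomposable objects, is a module category which contains the representations over $k$ of the Kronecker quiver with three arrows as a full exact subcategory.
\end{restatable}

We call $\cS_I(\Lambda)$ \emph{wild} in the situation of Theorem \ref{thm:wild}, and \emph{tame} in that of Theorem \ref{thm:class} if $A(Q)\otimes_k\bar k$ is tame of infinite type.

\begin{restatable}{theorem}{trichotomy}
\label{thm:tri}
The category $\cS_I(\Lambda)$ is of finite or tame type, as indicated in Table \ref{tab}, if $n\leq6$, if $I\subseteq\{1,2,n-2,n-1,n\}$, or if $I$ is contained in one of
\begin{gather*}
\{1,2,3,7\},\quad\{4,5,6,7\},\quad\{1,4,7\},\quad\{3,6,7\},\quad\{3,4,7\},\\
\{2,3,8\},\quad\{5,6,8\},\quad\{4,8\},\quad\{3,9\},\quad\{6,9\}.
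\end{gather*}
Otherwise it is wild.
In the clannish cases $A(Q)$ is skewed-gentle and not of polynomial growth.
\end{restatable}

Thus, for every $n$, the subgroups of groups with cyclic summands of orders $p,p^2,p^{n-2},p^{n-1},p^n$ can be classified.
Up to finitely many, the indecomposable pairs are given by strings and bands.
All three theorems also hold if the condition on the summands is imposed on $V/U$, or on $U$, instead of $V$; in the last case $A(Q)$ is replaced by its opposite.

For $I=\{1,\dots,6\}$, independence of the ring is Schlegel's theorem, and our argument gives a proof without machine computation.
The categories over the preprojective algebra from which we start are those of Geiss, Leclerc and Schr\"oer \cite{GLS}, who determined when they have finite cluster type.
That tameness of Jacobian algebras is governed by finite mutation type is the theme of \cite{GLaS}.
What we add is the translation of Birkhoff's problem into these categories over an arbitrary $\Lambda$, the list of tame cases, and the resulting algebras.
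We do not show that the bijections between different rings preserve the isomorphism types of $U$ and $V$.
Nor do we treat the finer problem in which the multiplicities of the summands of $V$ are fixed.

The paper has four further sections.
Section \ref{sec:sub} passes from $\cS_I(\Lambda)$ to modules over the stable Auslander algebra.
Section \ref{sec:filt} compares that algebra with the preprojective algebra.
In Section \ref{sec:lift} we lift cluster-tilting objects and compute their endomorphism rings.
Section \ref{sec:quivers} determines the quivers and proves the theorems.

\section{Submodule Categories}
\label{sec:sub}

Put $J\coloneqq I\setminus\{n\}$ and $E\coloneqq[1]\oplus\dots\oplus[n-1]$.
The \emph{stable Auslander algebra} is $\stG\coloneqq\sEnd_\Lambda(E)^{\op}$.
The functor $M\mapsto\widehat M\coloneqq\sHom_\Lambda(E,M)$ identifies the stable category of $\Lambda$ with the projective $\stG$-modules.
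These are also injective, since the stable category is triangulated; cf.\ \cite[Section 3]{Ei}.
Let $\cF$ be the category of $\stG$-modules cogenerated by $\bigoplus_{j\in J}\widehat{[j]}$.

The following is a variant of the equivalences in \cite{RZ,Ei}.

\begin{prp}
\label{prp:H}
Sending an inclusion $f\colon U\to V$ to the image of $\widehat f$ defines a full, dense and objective functor $H\colon\cS_I(\Lambda)\to\cF$.
It kills exactly $|I|+n$ indecomposable objects, namely $(0\subseteq[i])$ for $i\in I$ and $(\pi^j\Lambda\subseteq\Lambda)$ for $0\leq j<n$.
\end{prp}

\begin{proof}
Any $X\in\cF$ is the image of some $\widehat f$, where $f\colon U\to V$ is a homomorphism and the summands of $V$ have lengths in $J$.
Let $\iota\colon U\to N$ be an injective envelope.
As $N$ is free, $(f,\iota)\colon U\to V\oplus N$ is an object of $\cS_I(\Lambda)$ with image $X$.
So $H$ is dense.

Let $f\colon U\to V$ and $f'\colon U'\to V'$ be objects.
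By projectivity and injectivity, a map $H(f)\to H(f')$ is induced by maps $u\colon U\to U'$ and $v\colon V\to V'$ such that $vf-f'u$ is stably zero.
Since $f$ is injective, $vf-f'u=v_0f$ with $v_0$ stably zero.
Then $(u,v-v_0)$ is a morphism of pairs, so $H$ is full.

Now suppose that $H$ kills a morphism $(u,v)\colon f\to f'$.
Then $vf$ is stably zero, so $vf=g\iota$ for the injective envelope $\iota\colon U\to N$.
Write $\iota=hf$. We have
\[
(u,v)=(u,g)\circ(1,h)+(0,v-gh).
\]
The first term factors through $(U\subseteq N)$ and the second through $(0\subseteq V')$.
Both are sums of the listed objects, and $H$ kills those.
\end{proof}

\begin{rem}
If the summands of $W=V/U$ are prescribed instead, use the image of $\widehat V\to\widehat W$.
The same proof works with projective covers in place of injective envelopes.
The indecomposables killed are the epimorphisms $\Lambda\to[i]$ for $i\in I$ and $[j]\to0$ for $1\leq j\leq n$.
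The duality $\Hom_\Lambda(-,\Lambda)$ exchanges conditions on $U$ and on $V/U$.
As everything below takes place in $\cF$, this proves the variants stated in the introduction.
\end{rem}

If $J$ is empty, then $\cF=0$ and Theorem \ref{thm:class} follows. From now on $J\neq\emptyset$.

\section{The Stable Auslander Algebra as a Filtered Ring}
\label{sec:filt}

\subsection{Filtered Modules}

All filtrations are decreasing, indexed by $\Z$ and finite; negative degrees are allowed.
For filtered modules $X,Y$ we filter $\Hom(X,Y)$ by the amount by which a map raises the filtration.
The next lemma is standard, cf.\ \cite{NO}.

\begin{lemma}
\label{lem:filt}
Let $X,Y$ be filtered modules over a filtered Artin algebra $R$.
\begin{enumerate}[$(i)$]
\item Let $f\colon X\to Y$ preserve the filtrations. If $\gr f$ is injective, then so is $f$, and $\gr(\mathrm{coker}f)=\mathrm{coker}(\gr f)$. The dual statement holds for surjections.
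\item If $\Ext^1_{\gr R}(\gr X,\gr Y)=0$, then $\Ext^1_R(X,Y)=0$ and $\gr\Hom_R(X,Y)=\Hom_{\gr R}(\gr X,\gr Y)$.
\item The global dimension of $R$ is at most that of $\gr R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(i)$ follows by induction along the filtrations.
By $(i)$, a graded free resolution of $\gr X$ lifts to a filtered free resolution of $X$.
Applying $\Hom_R(-,Y)$ gives a filtered complex whose spectral sequence starts with $\Ext^*_{\gr R}(\gr X,\gr Y)$ and converges to $\Ext^*_R(X,Y)$.
If the first of these vanishes in degree one, then so does the second, and all classes in degree zero survive.
This proves $(ii)$.
It also proves $(iii)$, because every module admits a filtration.
\end{proof}

\subsection{The Associated Graded Algebra}

The $\Lambda$-module $\sHom([i],[j])$ is cyclic of length $\min(i,j,n-i,n-j)$.
It is generated by the map $g_{ij}\colon1\mapsto\pi^{\max(0,j-i)}$.
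We give $\pi^ag_{ij}$ the degree $2a+|i-j|$.
A composite of two such monomials is zero or a monomial whose degree is the sum of the degrees, and the multiplication table does not depend on $\Lambda$.
So $\stG$ is filtered, and $\gr\stG$ is the stable Auslander algebra of $k[x]/(x^n)$.
This is the preprojective algebra $\Pi$ of type $A_{n-1}$ over $k$, see \cite{RZ}.

We call a filtered $\stG$-module $X$ a \emph{lift} of the graded $\Pi$-module $\gr X$.
The length of $X$ over $\Lambda$ equals $\dim_k\gr X$.

Each component $\sHom([i],[j])$ of $\widehat{[j]}$ is uniserial, so every submodule of $\widehat{[j]}$ is spanned by monomials.
The same holds for $\gr\widehat{[j]}$.
Hence $\gr$ is an isomorphism between the two submodule lattices.
In particular, \emph{every factor module of an indecomposable projective $\Pi$-module has a lift}.

The socle of $\widehat{[j]}$ is the simple module at the vertex $n-j$.
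So $\cF$ consists of the modules whose socle is supported on $\{n-j\mid j\in J\}$.
Let $\cF_0\subseteq\Pi\md$ be defined by the same condition.
Let $P$ and $P_0$ be the largest factor modules of $\stG$ and $\Pi$ lying in $\cF$ and $\cF_0$, respectively.
Then $\gr P=P_0$, the module $P$ has $n-1$ indecomposable summands, and $\Hom(P,X)=X$ for $X\in\cF$.

\subsection{Cluster-Tilting Objects over the Preprojective Algebra}

Let $\beta$ be a word in letters $s_1,\dots,s_{n-1}$.
A \emph{brick} is a pair $[a,b]$ of consecutive positions of the same letter.
The \emph{brick quiver} $Q_\beta$ has the bricks as vertices.
It has an arrow $[a,b]\to[b,b']$ for adjacent bricks of the same letter.
It has an arrow $[a',b']\to[a,b]$ for bricks of letters $s_i,s_{i\pm1}$ with $a<a'<b<b'$.

The mutation class of $Q_\beta$ is unchanged by braid relations and by cyclic rotation of $\beta$, see \cite{SW,GSW}.
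Deleting a letter which occurs only once does not change $Q_\beta$ at all.
We write $\sim$ for the equivalence relation generated by these moves.

Let $\beta(c)$ be a reduced word for the permutation which reverses the order of blocks of sizes $c_1,\dots,c_r$.
It has length $\ell(c)$.
Let $\cQ(c)$ be the mutation class of $Q_{\beta(c)}$.
Reading a word backwards reverses the arrows of its quiver, while $s_i\mapsto s_{n-i}$ preserves the quiver, and both operations reverse $c$.
Hence $\cQ(c)$ is closed under taking opposites and does not change when $c$ is reversed.
This makes left--right conventions irrelevant in the following result, which collects what we need from \cite{GLS,BIRS} and \cite[Sections 5, 6]{BIRSm}.

\begin{thm}
\label{thm:known}
Let $k$ be algebraically closed.
\begin{enumerate}[$(i)$]
\item $\cF_0$ is a Frobenius category whose projective objects form $\add(P_0)$.
\item $\cF_0$ has a basic cluster-tilting object with $\ell(c)$ indecomposable summands, each a factor of an indecomposable projective $\Pi$-module. The quiver of its stable endomorphism algebra lies in $\cQ(c)$.
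\end{enumerate}
Let $T^0=\bigoplus T^0_l$ be obtained from this object by iterated mutation.
\begin{enumerate}[$(i)$]
\setcounter{enumi}{2}
\item $\Ext^1_\Pi(T^0,T^0)=0$, and $\End(T^0)$ has global dimension at most $3$.
\item $\sEnd(T^0)^{\op}$ is the Jacobian algebra of a rigid potential on a quiver $Q$ without loops or $2$-cycles. Mutation of $T^0$ induces mutation of $Q$.
\item For non-projective $T^0_i$, the minimal approximations by the other summands give exact sequences
\[
0\to T_i^0\to B_i'^{\,0}\to T_i^{0*}\to0,\qquad 0\to T_i^{0*}\to B_i^0\to T_i^0\to0,
\]
and mutation replaces $T_i^0$ by $T_i^{0*}$.
If $Q$ has $q_{ij}$ arrows $i\to j$, then a non-projective $T_j^0$ occurs $q_{ij}$ times in $B_i^0$ and $q_{ji}$ times in $B_i'^{\,0}$.
\end{enumerate}
\end{thm}

All these objects and sequences can be chosen graded and defined over the prime field.
This is clear for the object in $(ii)$.
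It is inherited under mutation, because radicals of graded algebras are graded and commute with extension of a perfect field, so the same is true of minimal approximations.
The two gradings on $T_i^{0*}$ agree up to a shift, as this module is indecomposable.
We may therefore use the objects $T^0$ over any field $k$.
Statements $(i)$, $(iii)$ and $(v)$ remain valid, and $(iv)$ holds after extending scalars to $\bar k$.

\begin{lemma}
\label{lem:frob}
A $\stG$-module lies in $\cF$ if and only if it has a filtration whose associated graded module lies in $\cF_0$.
The category $\cF$ is Frobenius, and its projective objects form $\add(P)$.
\end{lemma}

\begin{proof}
An object of $\cF$ embeds in a sum of modules $\widehat{[j]}$ with $j\in J$, and the induced filtration is as required.
Conversely, a simple submodule of a filtered module $X$ gives a simple submodule of $\gr X$ at the same vertex.

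Let $\gr X\in\cF_0$.
Lemma \ref{lem:filt} shows that $\Ext^1(X,P)=0=\Ext^1(P,X)$.
A homogeneous basis of $\Hom(\gr X,P_0)$ gives an embedding of $\gr X$ in a sum of shifts of $P_0$, with cokernel in $\cF_0$.
By Lemma \ref{lem:filt} it lifts to an embedding $X\to P^r$ with cokernel in $\cF$.
Finally, $P$ generates $X$, and $\cF$ is closed under submodules and extensions.
\end{proof}

\section{From the Preprojective Algebra to the Stable Auslander Algebra}
\label{sec:lift}

\subsection{Lifting Cluster-Tilting Objects}

Fix $Q\in\cQ(c)$ and a graded object $T^0$ as above with quiver $Q$.

\begin{prp}
\label{prp:lift}
The summands $T^0_l$ have lifts $T_l$ such that $T=\bigoplus T_l$ contains $P$ as a summand.
For every vertex $i$ of $Q$ there are exact sequences
\begin{equation}
\label{eq:ex}
0\to T_i\to B_i'\to T_i^*\to0,\qquad 0\to T_i^*\to B_i\to T_i\to0,
\end{equation}
where $B_i',B_i$ are sums of the $T_l$ with the same multiplicities as in Theorem \ref{thm:known}$(v)$, and $T_i^*$ is a lift of $T_i^{0*}$.
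\end{prp}

\begin{proof}
The summands of the initial object have lifts by Section \ref{sec:filt}, and we lift those of $P_0$ to those of $P$.
Suppose that $T^0$ has been lifted.
As $\Ext^1(T^0,T^0)=0$, Lemma \ref{lem:filt} lifts the two approximations to a monomorphism $T_i\to B_i'$ and an epimorphism $B_i\to T_i$.
The cokernel of the first and the kernel of the second are lifts of $T_i^{0*}$, up to a shift.
Since $T_i^{0*}$ has no self-extensions, its identity lifts to an isomorphism between them.
This gives \eqref{eq:ex} and a lift of the mutated object, so the claim follows by induction.
\end{proof}

Put $R\coloneqq\End(T)^{\op}$, with idempotents $e_l$ given by the summands $T_l$.
Let $e\in R$ be the idempotent of $P$, and put
\[
A\coloneqq R/ReR=\sEnd(T)^{\op}.
\]
By Lemma \ref{lem:filt} we have $\Ext^1(T,T)=0$ and $\gr R=\End(T^0)^{\op}$, and $R$ has global dimension at most $3$.

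\begin{prp}
\label{prp:equiv}
The functor $\Ext^1(T,-)$ induces an equivalence $\cF/\add(T)\simeq A\md$.
\end{prp}

\begin{proof}
Let $X\in\cF$.
By Lemma \ref{lem:frob} there is an exact sequence $0\to X\to P'\to P''$ with $P',P''\in\add(P)$.
So $\Hom(T,X)$ is a second syzygy over $R$ and has projective dimension at most $1$.
Hence there is a complex $0\to T''\to T'\to X\to0$, with $T',T''\in\add(T)$, which $\Hom(T,-)$ makes exact.
It is exact itself, because $P$ is a summand of $T$.

Thus every object of the triangulated category $\underline{\cF}$ is the cone of a map in $\add(T)$.
For a rigid object $T$ with this property, $\sHom(T,-)$ induces an equivalence $\underline{\cF}/\add(T[1])\simeq A\md$.
This is \cite[Proposition 6.2]{IY}, whose proof uses only these two properties of $T$.
Now compose with the shift.
\end{proof}

\begin{lemma}
\label{lem:simple}
For every vertex $i$ of $Q$ there is an $A$-module $L_i$ of length one over $\Lambda$ with $e_iL_i=L_i$.
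The length of $\Ext^1_A(L_i,L_j)$ is $q_{ij}$, and that of $\Ext^2_A(L_i,L_j)$ is at most $q_{ji}$.
\end{lemma}

\begin{proof}
Splicing the sequences \eqref{eq:ex} gives an exact sequence
\[
0\to\Hom(T,T_i)\to\Hom(T,B_i')\to\Hom(T,B_i)\to\Hom(T,T_i)\to L_i\to0,
\]
which defines $L_i$.
The length of $e_lL_i$ is an alternating sum of lengths of spaces $\Hom(T_l,T_{l'})$, so it is the same as over $\Pi$.
There the cokernel is the simple module at $i$, because $Q$ has no loops.
Hence $L_i$ has length one and is an $A$-module.

The ideal $ReR$ is idempotent and kills $L_i$, so $\mathrm{Tor}_1^R(A,L_i)=0$.
Tensoring with $A$ therefore gives the start of a projective resolution
\[
\sHom(T,B_i')\to\sHom(T,B_i)\to\sHom(T,T_i)\to L_i\to0 .
\]
Applying $\Hom_A(-,L_j)$ to the three projective terms gives modules of lengths $q_{ji}$, $q_{ij}$ and $\delta_{ij}$.
The claims follow, as $q_{ii}=0$ and $q_{ij}q_{ji}=0$.
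\end{proof}

\subsection{The Endomorphism Ring}

\begin{prp}
\label{prp:alg}
If $Q$ is one of the quivers in Table \ref{tab}, then $\pi A=0$ and $A\cong A(Q)$.
\end{prp}

\begin{proof}
The oriented cycles of $Q$ without repeated vertices are the $\alpha_a\rho$.
It follows that a path which visits some vertex twice has a proper subpath $\gamma^\circ$.
Among the paths without repeated vertices:
\begin{itemize}
\item the only one parallel to an arrow is that arrow;
\item the only one opposite to an arm arrow $\gamma$ is $\gamma^\circ$;
\item those opposite to $\rho$ are the arms of its fan;
\item none is opposite to an arrow lying outside the fans.
\end{itemize}

We first determine $B\coloneqq\sEnd(T^0)^{\op}$.
The algebra $B\otimes_k\bar k$ is the Jacobian algebra of a rigid potential $W$.
Each cycle $\alpha_a\rho$ is a full subquiver, and the restriction of $W$ to it is rigid \cite[Proposition 8.9]{DWZ}.
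That restriction is a power series in the cycle, and rigidity says that its linear coefficient $\lambda_a$ is non-zero.
So $\partial_\gamma W$ is $\lambda_a\gamma^\circ$ plus paths with repeated vertices.
By Nakayama's lemma, all $\gamma^\circ$ vanish in $B\otimes_k\bar k$.
The remaining relations are $\sum_a\lambda_a\alpha_a=0$, one for each fan.
Rescaling arrows gives $B\otimes_k\bar k\cong A(Q)\otimes_k\bar k$.

Write $B(i,j)$ for the corner spanned by the paths from $i$ to $j$, and use the same notation for $A$.
We conclude the following over $k$.
\begin{enumerate}[(a)]
\item $B(i,i)$ is one-dimensional, and so is $B(i,j)$ for every arrow $i\to j$.
\item $B(j,i)=0$ for every arm arrow $i\to j$.
\item For a fan with $r$ arms, any $r-1$ of them form a basis of $B(s,t)$.
\end{enumerate}

Give $A$ the filtration induced from $R$.
The surjection $\gr R\to\gr A$ kills $e$, so it induces a surjection $B\to\gr A$.
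By (a), $A(i,i)$ has length at most one, and it is non-zero because of $L_i$.
Hence $\pi A=0$.
By Lemma \ref{lem:simple}, $A$ is a basic split $k$-algebra with quiver $Q$, say $A=kQ/\mathfrak b$.
By (b), $\mathfrak b$ contains the ideal $\mathfrak n$ generated by the $\gamma^\circ$.

Minimal relations are counted by $\Ext^2$ between simple modules \cite{Bon}.
So, by Lemma \ref{lem:simple}, $\mathfrak b/\mathfrak n$ is generated by at most one element for each arrow, which is a combination of paths opposite to that arrow.
By the list above, only the arrows $\rho$ contribute, each by an element $\sum_a\mu_a\alpha_a$.
In particular $\dim A(s,t)\geq r-1$.

By (c), the map $B(s,t)\to\gr A(s,t)$ is then bijective.
Therefore any $r-1$ arms have linearly independent leading terms in $A$, and so are linearly independent.
As $\dim A(s,t)=r-1$, all $\mu_a$ are non-zero.
Rescaling one arrow on each arm gives $A\cong A(Q)$.
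\end{proof}

\begin{prp}
\label{prp:kron}
If $q_{ij}\geq3$ for some $i,j$, then $A\md$ contains the representations over $k$ of the Kronecker quiver with three arrows as a full exact subcategory.
\end{prp}

\begin{proof}
The modules with all composition factors among $L_i,L_j$ are the modules over a factor ring $A'$ of $A$.
By Lemma \ref{lem:simple}, the only non-zero $\Ext^1$ between these two simple modules is $\Ext^1(L_i,L_j)\cong k^{q_{ij}}$.
So the basic ring of $A'$ has radical square zero and diagonal corners $k$.
It is killed by $\pi$, and it is the path algebra of the Kronecker quiver with $q_{ij}$ arrows.
Let all but three of the arrows act as zero.
\end{proof}

\section{The Quivers of Compositions}
\label{sec:quivers}

It remains to determine $\cQ(c)$.
We use the calculus of positive braids, as in \cite{GSW}.
The Dynkin cases may be compared with \cite[Section 11]{GLS}, but we derive them independently.

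\subsection{Braid Reductions}

Put $\delta_a\coloneqq s_{a-1}\cdots s_1$ and
\[
X_{a,m}\coloneqq\prod_{j=1}^m(s_{a+j-1}\cdots s_j).
\]
The word $X_{a,m}$ crosses a block of $a$ strands with a block of $m$ strands.
So $s_iX_{a,m}=X_{a,m}s_{i+m}$ for $i<a$, and $s_{a+i}X_{a,m}=X_{a,m}s_i$ for $i<m$.
Its brick quiver is the $(a-1)\times(m-1)$ grid with one diagonal in each square.
This is the standard quiver of the Grassmannian $\mathrm{Gr}(a,a+m)$.

If $c=(c',c'')$, where $c'$ and $c''$ have sums $a$ and $m$, we may take
\begin{equation}
\label{eq:split}
\beta(c)=\beta(c')\,\beta(c'')^{+a}\,X_{a,m}.
\end{equation}
Here the superscript $+a$ raises all indices by $a$.

\begin{lemma}
\label{lem:red}
For a word $\gamma$ in $s_1,\dots,s_{a-1}$ we have $\gamma X_{a,m}\sim\gamma\delta_a^m$.
In particular, $\beta(c',m)\sim\beta(c')\delta_a^m$.
\end{lemma}

\begin{proof}
The letter $s_{a+m-1}$ occurs once.
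Deleting it leaves $\gamma X_{a,m-1}(s_{a+m-2}\cdots s_m)=\gamma\delta_aX_{a,m-1}$.
Now use induction on $m$.
\end{proof}

\subsection{The Infinite Series}

\begin{lemma}
\label{lem:series}
If no $j\in J$ satisfies $3\leq j\leq n-3$, then $c$ occurs in Table \ref{tab}, and the quiver given there lies in $\cQ(c)$.
\end{lemma}

\begin{proof}
We have $c=(c',m,c'')$, where $c'$ and $c''$ have sums at most $2$.
If one of them is empty, the claim follows from Lemma \ref{lem:red}.
For $(1,m,1)$, the word $s_1\cdots s_{m+1}\cdots s_1$ has $m$ bricks and no arrows.

Suppose that both sums are $2$, and let $e$ be the number of $c',c''$ equal to $(1,1)$.
We use the word
\[
\beta(2,m,2)=(s_2s_1)(s_3s_2)\cdots(s_{m+1}s_m)\cdot s_{m+2}s_{m+1}s_{m+3}s_{m+2}\cdot(s_ms_{m+1})\cdots(s_1s_2).
\]
Splitting the first or last block adds a prefix $s_1$ or $s_{m+3}$.
Since $\beta(2,m,2)s_1=s_{m+3}\beta(2,m,2)$, rotation gives $\beta(c)\sim s_{m+3}^e\,\beta(2,m,2)$.

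Name the bricks of this word from left to right as follows.
The letter $s_1$ has one brick $M_1$.
For $2\leq i\leq m$, the letter $s_i$ has bricks $K_i,M_i,N_i$.
The letter $s_{m+1}$ has $K_{m+1},N_{m+1}$, and $s_{m+2}$ has $M_{m+1}$.
The $e$ bricks of $s_{m+3}$ form a tail attached to $M_{m+1}$.
The other arrows are $N_2\to M_1\to K_2$ and those of the triangles
\begin{gather*}
K_i\to M_i\to K_{i+1}\to K_i,\qquad N_{i+1}\to M_i\to N_i\to N_{i+1}\qquad(2\leq i\leq m),\\
K_{m+1}\to N_{m+1}\to M_{m+1}\to K_{m+1}.
\end{gather*}
Mutating at $M_1,\dots,M_m$ leaves the tail and the squares
\[
M_{i-1}\to N_i\to M_i\to K_i\to M_{i-1}\qquad(2\leq i\leq m+1).
\]
Mutating at all $K_i$, and reorienting the tail, gives $C(m,e)$.

For $m\leq2$ we continue by mutating at $z_m$ and then successively along the tail, and also at $z_0$ if $m=2$.
This produces a tree of type $D_{4+e}$ for $m=1$, and of type $\tilde D_{6+e}$ for $m=2$.

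Finally, $\beta(2,m,1)=X_{2,m}\,s_{m+2}\cdots s_1$.
Its quiver is the full subquiver of the brick quiver above on the $K_i$ and $M_1,\dots,M_m$.
Mutating at $M_2,\dots,M_m$ gives type $A_{2m}$.
For $(1,1,m,1)$, the prefix $s_1$ adds a vertex forming an oriented triangle with $M_1$ and $K_2$.
Mutating also at $M_1$ gives type $A_{2m+1}$.
\end{proof}

\subsection{The Sporadic and the Wild Cases}

\begin{lemma}
\label{lem:sporadic}
Suppose that some $j\in J$ satisfies $3\leq j\leq n-3$.
If $c$ occurs in Table \ref{tab}, then the quiver given there lies in $\cQ(c)$.
Otherwise $\cQ(c)$ is infinite.
\end{lemma}

\begin{proof}
Write $c=(c',c'')$ with $c'$ of sum $j$.
After reversal we may assume $j\leq n-j$.
The quiver of the word \eqref{eq:split} has
\[
v=(j-1)(n-j-1)+\ell(c')+\ell(c'')
\]
vertices and contains the grid of $X_{j,n-j}$ as a full subquiver.

It is also connected.
To see this, prepend the remaining letters to $X_{j,n-j}$ one at a time.
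Each new brick is adjacent to an earlier brick of the same letter, unless it is the first brick of $s_1$ or of $s_{n-1}$.
In that case it interlaces with a brick of $s_2$ or of $s_{n-2}$.

\emph{The case $v\geq11$.}
Here $n\geq7$, so the grid contains the grid of $X_{3,4}$, which has mutation type $E_6$ as computed below.
By \cite{FeST}, a connected quiver of finite mutation type with at least $11$ vertices comes from a triangulated surface.
The class of quivers from surfaces is closed under mutations and full subquivers, and does not contain $E_6$ \cite{FoST,FeST}.
So $\cQ(c)$ is infinite.

\emph{The case $v\leq10$.}
Either $n=6$, or the formula for $v$ leaves, up to reversal, only
\begin{gather*}
(3,4),\ (1,2,4),\ (2,1,4),\ (1,1,1,4),\ (3,1,3),\ (1,3,3),\ (2,2,3),\\
(3,5),\ (1,2,5),\ (2,1,5),\ (4,4),\ (3,6).
\end{gather*}
Put $\delta=s_2s_1$.
The words for $(3)$, $(1,2)$, $(2,1)$ and $(1,1,1)$ are $1$, $s_1s_2$, $\delta$ and $s_1s_2s_1$.
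If $n=6$, move $\beta(c'')^{+3}$ through $X_{3,3}$ and rotate.
Lemma \ref{lem:red} then gives $\beta(c)\sim\beta(c'')\beta(c')\delta^3$.

For $(1,3,3)$ and $(2,2,3)$ we use Lemma \ref{lem:red} and the identity $\delta_4^3=s_1s_2s_3\delta^3$:
\begin{align*}
\beta(1,3,3)&\sim s_1s_2s_3\,s_1s_2s_3\,\delta^3=s_1s_2s_1s_2s_3s_2\,\delta^3\sim s_1s_2s_1s_2^2\,\delta^3,\\
\beta(2,2,3)&\sim s_2s_1s_3s_2\,s_1s_2s_3\,\delta^3=s_2s_1^2s_2s_3s_2s_1\,\delta^3\sim s_2s_1^2s_2^2s_1\,\delta^3.
\end{align*}
The other cases reduce directly by Lemma \ref{lem:red}.
Apart from five cases treated below, we obtain $\beta(c)\sim\gamma\delta^3$ with $\gamma$ as follows.
\begin{center}
\begin{tabular}{l|l|l|l}
$c$ & $\gamma$, up to rotation & normal form & tree\\ \hline
$(3,3)$ & $1$ & $1$ & $D_4$\\
$(1,2,3),(2,1,3),(3,4)$ & $s_1s_2$ & $s_1s_2$ & $E_6$\\
$(1,1,1,3)$ & $s_1s_2s_1$ & $s_1^2s_2$ & $E_7$\\
$(2,1,2,1),(2,1,4),(3,5)$ & $\delta^2=s_1s_2s_1^2$ & $s_1^3s_2$ & $E_8$\\
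$(1,2,2,1),(2,1,1,2),(1,2,4)$ & $s_1s_2^2s_1$ & $s_1^2s_2^2$ & $\tilde E_7$\\
$(1,1,1,1,2),(1,1,1,2,1),(1,1,1,4)$ & $s_1s_2s_1\delta=s_1^2s_2s_1^2$ & $s_1^4s_2$ & $\tilde E_8$\\
$(1,3,3)$ & $s_1s_2s_1s_2^2=s_2s_1s_2^3$ & $s_1s_2^4$ & $\tilde E_8$\\
$(1,2,5)$ & $s_2^3s_1s_2s_1=s_2^4s_1s_2$ & $s_1s_2^5$ & $T_{2,3,7}$\\
$(2,2,3)$ & $s_1s_2s_1^2s_2^2=s_2^2s_1s_2^3$ & $s_1s_2^5$ & $T_{2,3,7}$
\end{tabular}
\end{center}
For $(1,2,5)$ we first used $s_1s_2\delta^2=s_1s_2^3s_1s_2$.
Rotations of $\gamma$ are allowed because $\delta^3=s_1^2s_2s_1^2s_2$ is central.
The last column comes from
\[
s_1^as_2^b\,\delta^3=s_1^{a+2}s_2s_1^2s_2^{b+1},
\]
whose brick quiver is the star $T_{2,a+2,b+2}$ with arms of $1$, $a+1$ and $b+1$ vertices.
The star $T_{2,3,7}$ is neither Dynkin nor Euclidean, so its mutation class is infinite \cite{BR}.

The five remaining cases are
\[
\beta(1,1,1,1,1,1)\sim\beta(2,1,5)\sim\beta(3,6)\sim\delta^6,\qquad \beta(3,1,3)\sim\beta(4,4)\sim\delta_4^4.
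\]
The quivers of $\mathrm{Gr}(3,9)$ and $\mathrm{Gr}(4,8)$ have mutation types $E_8^{(1,1)}$ and $E_7^{(1,1)}$, see \cite[Section 12]{FoST}.
Each of these consists of a double arrow $s\rightrightarrows t$ and three paths $t\to x_a\to s$, with a tail of $p_a-2$ vertices leaving $x_a$.
Here $(p_1,p_2,p_3)$ is $(2,3,6)$ or $(2,4,4)$, respectively.
For each $a$, mutate at $x_a$ and then successively along its tail.
The result is $F(p_1,p_2,p_3)$.
\end{proof}

\subsection{Proofs of the Theorems}

For $Q\in\cQ(c)$, choose $T$ as in Section \ref{sec:lift} and put $\cX\coloneqq H^{-1}(\add(T))$.
This category has finitely many indecomposable objects.
Propositions \ref{prp:H} and \ref{prp:equiv} give
\begin{equation}
\label{eq:main}
\cS_I(\Lambda)/\cX\simeq\cF/\add(T)\simeq A\md .
\end{equation}

\classification*

\begin{proof}
By Lemmas \ref{lem:series} and \ref{lem:sporadic}, we may take $Q$ from the table.
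Then $A\cong A(Q)$ by Proposition \ref{prp:alg}, and \eqref{eq:main} is the required equivalence.
The algebra $A$ has $\ell(c)-(n-1)$ simple modules and $P$ has $n-1$ indecomposable summands.
So $\add(T)$ has $\ell(c)$ indecomposable objects.
A further $|I|+n$ are killed by $H$.
\end{proof}

\wild*

\begin{proof}
By Lemmas \ref{lem:series} and \ref{lem:sporadic}, the class $\cQ(c)$ is infinite.
Only finitely many quivers on a given vertex set have at most two parallel arrows.
So some $Q\in\cQ(c)$ has $q_{ij}\geq3$.
Apply \eqref{eq:main} and Proposition \ref{prp:kron}.
\end{proof}

\trichotomy*

\begin{proof}
The sets listed are exactly those whose compositions occur in Table \ref{tab}.
So it remains to determine the type of $A(Q)$.
For Dynkin and Euclidean quivers this is classical.

Over $\bar k$, the algebra $A(F(p_1,p_2,p_3))$ is the endomorphism algebra of the canonical tilting bundle in the cluster category of the weighted projective line of that type \cite{BKL,GG}.
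Its indecomposable modules correspond to all but finitely many indecomposable coherent sheaves.
For the weights $(2,3,6)$ and $(2,4,4)$ it is tame of polynomial growth \cite{GG}.
It has infinite type over $k$ itself, since it has a tubular canonical algebra as a factor.

Now let $Q=C(m,e)$ with $m\geq3$.
Replace each fan by a triangle $s\to x\to t\to s$ in which consecutive arrows compose to zero, and add an idempotent loop at $x$.
Splitting these idempotents recovers $A(Q)$.
So $A(Q)$ is skewed-gentle \cite{GP}.
It is therefore tame, and its indecomposable modules are described by strings and bands \cite{CB,Bo}.
It has infinite type, because the vertex $z_1$ and the four arm vertices next to it give a hereditary factor of type $\tilde D_4$.

Finally, let $u,v,w$ be the shortest closed walks from $z_1$ around the loops of the first, second and third triangle.
All products of $uv$ and $uw$ are admissible words.
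Hence the number of bands grows exponentially with their length.
\end{proof}

\begin{rem}
In the finite cases, the number of indecomposable pairs is $|I|+n+\ell(c)$ plus the number of positive roots of $Q$, for every $\Lambda$.
For $I=\{1,\dots,5\}$ this recovers the $50$ objects of \cite{RW}.
For $I=\{2,3,5,6\}$ it gives $143$, and for $I=\{3,8\}$ it gives $145$.
The quiver $C(m,e)$ belongs to a triangulation of a disc with $m$ punctures and $4+e$ marked boundary points.
Birkhoff's original set $\{2,4,6\}$ is the case of a square with two punctures.
\end{rem}

\end{document}
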